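\documentclass[letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\uwb}{u_{\mathrm{wb}}}
\newcommand{\uloc}{u_{\mathrm{loc}}}
\newcommand{\urem}{u_{\mathrm{rem}}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\rem}{\mathrm{rem}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\low}{\mathrm{low}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\wlim}{w-lim}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}
\title[Sharp energy localization for weakly bound states]{Sharp energy localization for weakly bound states of Schr\"odinger equations}
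\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Schr\"odinger equation on $\R^d$, $d\ge1$, with a time-dependent short-range potential. When the potential decays faster than $|x|^{-2}$, we prove that every solution of bounded mass is the sum of a free wave, an error tending to zero in $L^2$, and a term $\uloc$ for which $\frac{|x|}{\log\log|x|}\nabla\uloc$ is bounded in $L^2$ near infinity, uniformly in time. The error tends to zero in $H^1$ if the solution is bounded in $H^1$. For $d\le3$ the weight is optimal, even for smooth, real, compactly supported potentials. In particular, the endpoint bound with weight $|x|$, expected by Soffer and Stewart, is false. We also obtain sharp bounds for higher derivatives, and power weights for every short-range decay rate.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of solutions to
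\begin{equation}\label{eq:main}
 i\partial_tu+\Delta u=V(x,t)u,\qquad (x,t)\in\R^d\times[0,\infty).
\end{equation}
The potential is measurable, may be complex, and satisfies
\begin{equation}\label{eq:V}
 |\partial_x^\alpha V(x,t)|\le C_V\jb{x}^{-\sigma-|\alpha|},\qquad |\alpha|\le n,
\end{equation}
for some $n\ge1$ and $\sigma>1$. No regularity in time is assumed.

After the radiation $e^{it\Delta}u_+$ is subtracted from a solution, what remains is called the \emph{weakly bound} part. Its mass can escape to infinity at low frequency, so one asks instead how well its kinetic energy is localized. Soffer and Stewart \cite{SS} proved that if $d=1$, $\sigma>2$ and $u$ is bounded in $H^1$, then for each $\theta<1$
\begin{equation}\label{eq:SS}
 u(t)=e^{it\Delta}u_++\uloc(t)+o_{\dot H^1}(1),\qquad \jb{x}^{k\theta}\partial_x^k\uloc\in L^\infty_tL^2_x\quad(1\le k\le n).
\end{equation}
(Their sign convention differs from ours by complex conjugation.) They expected the bound for $k=1$ to persist at $\theta=1$, and expected an extension to higher dimensions \cite[Remarks 3 and 4]{SS}.

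We settle both questions. The endpoint fails by an iterated logarithm, and the correct weight is
\begin{equation}\label{eq:omega}
 \omega(x)=\frac{\jb{x}}{\ell(|x|)},\qquad \ell(r)=\log\log(16+r).
\end{equation}
The estimate with this weight holds in every dimension, and it cannot be improved when $d\le3$.

\subsection{Previous work}

For real time-independent short-range potentials, every solution resolves into eigenfunctions and a free wave. The proof of Enss \cite{Enss} introduced the separation of incoming and outgoing waves on which our argument, like that of \cite{SS}, is based.

For large time-dependent or nonlinear interactions, the answer depends on the dimension. Tao \cite{Tao04} obtained a decomposition with an $o_{\dot H^1}(1)$ error for the radial cubic equation in $\R^3$, with symbol bounds that lose an arbitrarily small power of $|x|$. For $d\ge5$ he proved localization of mass by constructing a compact attractor \cite{Tao07}. Soffer and Wu \cite{SW23} showed that $\jb{x}^\epsilon\uloc$ is bounded in $L^2$ for radial solutions in dimension $d\ge5$, and controlled two dilation derivatives under stronger hypotheses. In lower dimensions, the weakly bound part is known to spread no faster than $t^{1/2+}$; see \cite{SW22,LS} and Remark~\ref{rmk:LS} below. Recently, Soffer \cite{So26} studied uniform $H^2$ bounds for $d\ge3$ and $\sigma>4$, assuming also a bound on $\partial_tV$.

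That a time-dependent potential can hold a state which neither scatters nor stays localized goes back to Yafaev \cite{Ya78,Ya81,Ya84}; see also the self-similar solutions of \cite{SWss}. A profile that spreads by dilation does not contradict the endpoint of \eqref{eq:SS}, because $\|\,|x|\nabla f\|_{L^2}$ is invariant under $L^2$ scaling. Our example instead distributes its mass thinly over very many scales.

\subsection{Main results and sketch of the proof}

\begin{thm}\label{thm:main}
Let $d\ge1$, let $V$ satisfy \eqref{eq:V}, and let $0<\theta\le1$ with $\theta<\sigma-1$. Suppose that $u\in C([0,\infty);L^2)$ solves \eqref{eq:main} and is bounded in $L^2$, as is automatic for real $V$. Then there are $u_+\in L^2$ and $\uloc\in C([0,\infty);L^2)\cap L^\infty_tH^n_x$ such that
\begin{equation}\label{eq:decomp}
 u(t)=e^{it\Delta}u_++\uloc(t)+o_{L^2}(1)\qquad\text{as }t\to\infty,
\end{equation}
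and
\begin{equation}\label{eq:tail}
 \sup_{t\ge0}\ \sup_{R\ge1}\ R^{k\theta}\|\nabla^k\uloc(t)\|_{L^2(|x|>R)}<\infty,\qquad 1\le k\le n.
\end{equation}
If $\sigma>2$ and we take $\theta=1$, then also
\begin{equation}\label{eq:loglog}
 \omega^k\nabla^k\uloc\in L^\infty_tL^2_x,\qquad 1\le k\le n.
\end{equation}
If $u$ is bounded in $H^1$, then $u_+\in H^1$, and $\uloc$ can be chosen so that, in addition, the error in \eqref{eq:decomp} is $o_{H^1}(1)$.
\end{thm}

\begin{thm}\label{thm:sharp}
Let $d\in\{1,2,3\}$. There are a real radial potential $V\in C^\infty(\R^d\times\R)$, vanishing for $|x|\ge1$ and bounded together with all its derivatives, a radial solution $u$ of \eqref{eq:main} that is bounded in every Sobolev space $H^b$, and constants $c_k>0$, with the following property. Let $k\ge0$ and suppose that
\[
 u(t)=e^{it\Delta}u_++\uloc(t)+\urem(t),
\]
where $u_+\in L^2$, $\uloc(t)\in H^k_{\mathrm{loc}}$, and $\nabla^k\urem(t)\to0$ in distributions as $t\to\infty$. Then, with $r=|x|$,
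\begin{equation}\label{eq:lower}
 \limsup_{t\to\infty}\|\omega^k\partial_r^k\uloc(t)\|_{L^2(|x|>R)}\ge c_k\qquad\text{for every }R\ge1.
\end{equation}
Consequently, for $k\ge1$, \eqref{eq:loglog} fails if $\omega$ is replaced by any weight $\tilde\omega$ with $\tilde\omega/\omega\to\infty$ at infinity. In particular, \eqref{eq:SS} is false for $\theta=1$.
\end{thm}

\begin{rmk}
Besides improving the weight, Theorem~\ref{thm:main} removes three hypotheses of \eqref{eq:SS}: that $d=1$, that $u$ is bounded in $H^1$, and, for $\theta<\sigma-1$, that $\sigma>2$. Under the hypotheses of \cite{SS} the error is also smaller, being $o_{H^1}(1)$ rather than $o_{\dot H^1}(1)$. Thus $\uloc$ carries all of the non-scattering mass.
\end{rmk}

\begin{rmk}
The case $k=0$ of \eqref{eq:lower} says that the mass of $\uloc$ need not be localized, in keeping with Yafaev's examples. We do not claim that Theorem~\ref{thm:main} is optimal when $\sigma\le2$ or $d\ge4$. For $d\ge5$, radial solutions obey the additional bounds of \cite{SW23}.
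\end{rmk}

\begin{rmk}\label{rmk:LS}
In \cite[Section 1.4]{SW23}, the radial three-dimensional results of Liu and Soffer \cite{LS} are summarized as including a bound $\|(x\cdot\nabla)^k\uloc(t)\|_{L^2}\lesssim1$. By Theorem~\ref{thm:sharp} with $d=3$ and $k=1$, such a bound cannot hold uniformly in time for a class of interactions containing our potential. We have not compared the example with the precise hypotheses of \cite{LS}, and we use no result of that paper.
\end{rmk}

To prove Theorem~\ref{thm:main}, we cut the weakly bound part off to a half-space $x\cdot\be\gtrsim R$. As in \cite{Enss,Tao04,SS}, we represent outgoing waves by a Duhamel integral over the future and incoming waves by one over the past. Exterior cut-offs are used in this way in \cite{SW23}, and cut-offs depending on a single coordinate $x\cdot\be$ are used in \cite{HJW}. The source now has two terms. The term containing $V$ is smaller by a power of $R$. The term created by the cut-off is not small, and the main new point is that, for $\theta=1$, its contribution is \emph{analytic} at scale $R$ with a uniform bound.

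A bounded analytic function of size $\epsilon$ on the real axis has derivative of size $O(\epsilon\log(1/\epsilon))$. The norms of the solution on the slabs $x\cdot\be\sim2^j$ are square summable, and norms smaller than $1/j$ are harmless. The loss is therefore $\log j\approx\log\log R$. On bounded regions we compare the solution with limits of its time translates, in the spirit of \cite{Tao07}.

For Theorem~\ref{thm:sharp}, we superpose exterior solutions of negative energy so as to form a profile $|x|^{-d/2+is}$ on about $s^2e^{\pi s}$ dyadic scales. Its mass stays bounded for all time, while each application of $r\partial_r$ costs a factor $s$. We then continue the solution into the unit ball by choosing its density and solving the continuity equation for its phase. This determines a real potential.

\section{Preliminaries}

\subsection{Notation and conventions}

An unlabeled norm is an $L^2$ norm or an $L^2\to L^2$ operator norm, and $D=-i\nabla$. Equations are understood in Duhamel form. In Sections 2--4 we normalize $\sup_t\|u(t)\|\le1$. Implicit constants there depend only on $d,n,\sigma,\theta,C_V$ and fixed cut-offs, unless a subscript indicates otherwise. Sums over $R$ run over $R=2,4,8,\dots$.

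Given a unit vector $\be$, write $y=x\cdot\be$ and $\Delta=\partial_y^2+\Delta'$. We regard functions on $\R^d$ as functions of $y$ with values in $\cH=L^2(\be^\perp)$, where $\cH=\mathbb C$ if $d=1$. The factor $e^{it\Delta'}$ of the free flow is unitary on $\cH$ and commutes with all operators in $y$.

Fix a smooth nondecreasing function $m$ with $m=0$ on $(-\infty,1]$ and $m=1$ on $[2,\infty)$. Set
\[
 P_L^\pm=m(\pm D_y/L),\qquad P_L^\low=1-P_L^+-P_L^-.
\]
On the half-space $y>0$, the operator $P_L^+$ selects outgoing waves and $P_L^-$ selects incoming waves.

\subsection{Parameters}

At the spatial scale $R$ we use the following quantities.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
$\delta=\sigma-1-\theta>0$ & power of $R$ gained on the potential term\\ \hline
$L=R^{1-\theta}\ge1$ & frequency cut-off after rescaling $R$ to $1$\\ \hline
$S_R=\{R<y<9R\}$ & slab on which we estimate\\ \hline
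$\tilde S_R=\{3R/4<y<10R\}$ & enlarged slab\\ \hline
$\omega_R=R/\ell(R)$ if $\theta=1$; $\omega_R=1$ if $\theta<1$ & weight on $S_R$\\ \hline
\end{tabular}
\end{center}
In both cases $\omega_R\le R^\theta$.

\subsection{Basic estimates}

We use two standard consequences of nonstationary phase. First,
\begin{equation}\label{eq:localdecay}
 \|\jb{x}^{-\sigma}e^{it\Delta}\phi\|\lesssim_\phi\jb{t}^{-\sigma}\qquad\text{if }\hat\phi\in C_c^\infty(\R^d\setminus\{0\}).
\end{equation}
By density, every free wave tends to zero weakly and in $L^2_{\mathrm{loc}}$. Second, if $\phi\in L^2$ has Fourier support in $\{\pm\xi\cdot\be\ge0\}$ and $b\in\R$, then
\begin{equation}\label{eq:direction}
 \lim_{t\to\pm\infty}\|e^{it\Delta}\phi\|_{L^2(y<b)}=0,\qquad \lim_{t\to\mp\infty}\|e^{it\Delta}\phi\|_{L^2(y>b)}=0.
\end{equation}

On the half-space $y>0$, define the two-sided Duhamel integral
\begin{equation}\label{eq:DL}
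 \cD_L[g]=i\int_0^\infty P_L^+e^{-it\Delta}g(t)\,dt-i\int_{-\infty}^0P_L^-e^{-it\Delta}g(t)\,dt.
\end{equation}

\begin{lemma}\label{lem:inout}
Let $L\ge1$ and $\jb{y}^\sigma g\in L^\infty_tL^2_x$. Both integrals in \eqref{eq:DL} converge absolutely in $L^2(y>0)$, and
\[
 \|\cD_L[g]\|_{L^2(y>0)}\lesssim L^{-1}\|\jb{y}^\sigma g\|_{L^\infty_tL^2_x}.
\]
\end{lemma}

\begin{proof}
The two integrals are exchanged by complex conjugation and time reversal, so consider the first. The function $\psi(\xi)=m(\xi)-m(\xi/2)$ is supported in $[1,4]$, and $P_L^+=\sum\psi(D_y/\lambda)$, summed over $\lambda=L,2L,4L,\dots$. The operator $\psi(D_y/\lambda)e^{-it\partial_y^2}$ has kernel
\[
 \frac{\lambda}{2\pi}\int\psi(\xi)e^{i(\lambda z\xi+\lambda^2t\xi^2)}\,d\xi,\qquad z=y-y'.
\]
If $y>0$ and $y'<\lambda t$, the derivative of the phase is at least $\frac12(\lambda|z|+\lambda^2t)$, and its second derivative is $2\lambda^2t$. Integration by parts bounds the kernel by $C\lambda\jb{\lambda|z|+\lambda^2t}^{-3}$. We use Schur's test for $y'<\lambda t$ and the weight for $y'\ge\lambda t$, obtaining
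\[
 \|\one_{y>0}\,\psi(D_y/\lambda)e^{-it\Delta}\jb{y}^{-\sigma}\|\lesssim\jb{\lambda^2t}^{-2}+\jb{\lambda t}^{-\sigma}.
\]
The integral over $t>0$ is $O(\lambda^{-1})$. Now sum over $\lambda$.
\end{proof}

The next lemma is the source of analyticity.

\begin{lemma}\label{lem:kernel}
For $t>0$, the convolution kernel of $P_1^+e^{-it\partial_y^2}$ agrees on $(1/8,\infty)$ with a function $E(t,\cdot)$ that is holomorphic on $\Sigma=\{\re z>1/8,\ |\im z|<1/16\}$ and satisfies
\[
 |E(t,z)|\lesssim(t+\re z)^{-2},\qquad z\in\Sigma.
\]
\end{lemma}

\begin{proof}
Put $\phi(\xi)=z\xi+t\xi^2$, and first take $z>1/8$ real. In the integral $\frac1{2\pi}\int m(\xi)e^{i\phi(\xi)-\epsilon\xi^2}d\xi$, write $m(\xi)=\int_1^2m'(a)\one_{\xi>a}\,da$ and rotate the ray $\xi>a$ through the angle $\pi/4$. This is allowed because $\re\xi^2\geq0$ and $\im\xi^2\ge0$ in the sector swept out, so that the integrand has Gaussian decay there. Letting $\epsilon\to0$ identifies the kernel with
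\[
 E(t,z)=\frac{e^{i\pi/4}}{2\pi}\int_0^\infty\int_1^2m'(a)\exp\bigl(i\phi(a+e^{i\pi/4}s)\bigr)\,da\,ds.
\]
For $z\in\Sigma$ and $\xi=a+e^{i\pi/4}s$, we have $\im\xi^2\ge0$ and $\im(ze^{i\pi/4})\ge1/32$. Hence $|e^{i\phi(\xi)}|\lesssim e^{-s/32}$, and the formula defines a holomorphic function on $\Sigma$. Moreover $\re\phi'(\xi)\ge\re z+2t$ and $\phi''=2t$. Two integrations by parts in $a$ give the factor $(t+\re z)^{-2}$.
\end{proof}

We also need a form of the classical two-constants theorem.

\begin{lemma}\label{lem:two}
Let $f$ be holomorphic on the disc $|\zeta|<\rho$, with values in a Banach space. Suppose that $\|f\|\le B$ on the disc and $\|f\|\le\epsilon$ on its real diameter. Then
\[
 \|f^{(k)}(0)\|\lesssim_{k,\rho}N^k(\epsilon+Be^{-N})\qquad\text{for all }N\ge1.
\]
\end{lemma}

\begin{proof}
We may take $B=\rho=1$. Put $\epsilon_1=\min(1,\epsilon+e^{-N})$. In each half-disc, the harmonic measure of the semicircle is $h(\zeta)=\frac2\pi|\arg\frac{1+\zeta}{1-\zeta}|$, which is $O(|\zeta|)$ for $|\zeta|\le1/2$. Since $\log\|f\|$ is subharmonic, $\|f\|\le\epsilon_1^{1-h}\le\epsilon_1e^{Nh}$. Apply Cauchy's estimate on the circle $|\zeta|=1/(2N)$.
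\end{proof}

\section{The free channel and limit profiles}

We call $v\in C(\R;L^2)\cap L^\infty(\R;L^2)$ \emph{weakly bound}, with \emph{source} $F$ and \emph{incoming profile} $v_-$, if
\[
 i\partial_tv+\Delta v=F,\qquad\jb{x}^\sigma F\in L^\infty_tL^2_x,
\]
\[
 \wlim_{t\to+\infty}e^{-it\Delta}v(t)=0,\qquad\wlim_{t\to-\infty}e^{-it\Delta}v(t)=v_-.
\]
We call it \emph{nonradiative} if also $v_-=0$. A weakly bound function has the two representations
\begin{equation}\label{eq:duhamel}
 v(t)=i\int_0^\infty e^{-is\Delta}F(t+s)\,ds=e^{it\Delta}v_--i\int_{-\infty}^0e^{-is\Delta}F(t+s)\,ds,
\end{equation}
where the integrals converge weakly.

The radiation is extracted by Cook's method. For $\phi$ as in \eqref{eq:localdecay}, the derivative $\frac{d}{dt}\langle e^{-it\Delta}u(t),\phi\rangle=-i\langle Vu,e^{it\Delta}\phi\rangle$ is integrable. Since $u$ is bounded in $L^2$, the limit
\[
 u_+=\wlim_{t\to\infty}e^{-it\Delta}u(t)
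\]
exists. Set $\uwb(t)=u(t)-e^{it\Delta}u_+$ for $t\ge0$, and continue it by the free flow for $t<0$. Then $\uwb$ is weakly bound, with source $\one_{t\ge0}Vu$ and incoming profile $u(0)-u_+$, and $\|\uwb(t)\|\le2$. If $u$ is bounded in $H^1$, then $u_+\in H^1$, and each $\partial_i\uwb$ is weakly bound with source $\one_{t\ge0}\partial_i(Vu)$.

\begin{lemma}\label{lem:high}
If $v$ is weakly bound and $\lambda\ge2\sqrt d$, then
\[
 \limsup_{t\to\infty}\|\one_{|D|>\lambda}v(t)\|\lesssim\lambda^{-1}\|\jb{x}^\sigma F\|_{L^\infty_tL^2_x}.
\]
If $v$ is nonradiative, the same bound holds for the supremum over $t\in\R$.
\end{lemma}

\begin{proof}
Let $L=\lambda/(2\sqrt d)$. By \eqref{eq:duhamel}, on $y>0$ we have
\[
 (P_L^++P_L^-)v(t)=P_L^-e^{it\Delta}v_-+\cD_L[F(t+\cdot)].
\]
The first term tends to zero in $L^2(y>0)$ by \eqref{eq:direction}, and Lemma~\ref{lem:inout} bounds the second. Replacing $\be$ by $-\be$ covers $y<0$. Finally, if $|\xi|>\lambda$, then the symbol of $P_L^++P_L^-$ equals $1$ at $\xi$ for some coordinate direction $\be$.
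\end{proof}

\begin{lemma}\label{lem:profile}
Every sequence $t_j\to\infty$ has a subsequence along which $\uwb(t_j)\to W(0)$ in $L^2_{\mathrm{loc}}$. Here $W$ is nonradiative, $\sup_t\|W(t)\|\le2$, and the source of $W$ is $V_\infty W$ for some potential $V_\infty$ satisfying \eqref{eq:V} on $\R^d\times\R$.
\end{lemma}

\begin{proof}
For $\phi\in H^2$, the function $t\mapsto\langle\uwb(t),\phi\rangle$ is Lipschitz on $\R$. By the Arzel\`a--Ascoli theorem, along a subsequence $\uwb(t_j+t)\rightharpoonup W(t)$ for every $t$, with $W$ weakly continuous. Lemma~\ref{lem:high} and Rellich's theorem show that the convergence is strong in $L^2_{\mathrm{loc}}$. Free waves decay locally, so $u(t_j+t)\to W(t)$ in $L^2_{\mathrm{loc}}$ as well.

Extend $V$ by zero to $t<0$. Along a further subsequence, $V(\cdot,t_j+\cdot)$ converges weak-$*$ in $L^\infty$ to some $V_\infty$ obeying \eqref{eq:V}. Since $V$ decays, $V(t_j+t)(u(t_j+t)-W(t))\to0$ in $L^2$ for almost every $t$. We may therefore pass to the limit in Duhamel's formula on bounded time intervals. Thus $W\in C(\R;L^2)$ and $i\partial_tW+\Delta W=V_\infty W$.

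Let $\phi$ be as in \eqref{eq:localdecay}. Use the first formula in \eqref{eq:duhamel} if $T>0$ and the second if $T<0$. This gives
\[
 |\langle\uwb(t_j+T),e^{iT\Delta}\phi\rangle|\le C_\phi\jb{T}^{1-\sigma}+|\langle e^{it_j\Delta}(u(0)-u_+),\phi\rangle|.
\]
The last term vanishes as $j\to\infty$. Hence $e^{-iT\Delta}W(T)\rightharpoonup0$ as $T\to\pm\infty$.
\end{proof}

We call any such $W$ a \emph{limit profile}.

\begin{lemma}\label{lem:reg}
Every limit profile satisfies $\sup_t\|W(t)\|_{H^n}\lesssim1$.
\end{lemma}

\begin{proof}
Suppose the bound holds in $H^{k-1}$, where $1\le k\le n$. For $|\alpha|=k-1$ and $|h|\le1$, the difference $Z=\partial^\alpha W(\cdot+h)-\partial^\alpha W$ is nonradiative. Write $\partial^\alpha(V_\infty W)=V_\infty\partial^\alpha W+G$. By \eqref{eq:V} and the inductive hypothesis, $\|\jb{x}^\sigma\nabla G\|\lesssim1$. The source $F_Z$ of $Z$ therefore obeys $\|\jb{x}^\sigma F_Z\|\lesssim\|Z\|+|h|$. Lemma~\ref{lem:high} gives
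\[
 \sup_t\|Z\|\le\sup_t\|\one_{|D|\le\lambda}Z\|+\sup_t\|\one_{|D|>\lambda}Z\|
 \le C\lambda|h|+C\lambda^{-1}\bigl(\sup_t\|Z\|+|h|\bigr).
\]
A large fixed $\lambda$ yields $\sup_t\|Z\|\lesssim|h|$, which proves the bound in $H^k$.
\end{proof}

\section{Energy localization}

We first decompose a weakly bound function in a single half-space. We then estimate the limit profiles, assemble the half-space pieces, and define $\uloc$.

\subsection{Decomposition of a weakly bound state}

\begin{prop}\label{prop:key}
Let $v$ be weakly bound with $\sup_t\|v(t)\|\le2$. Fix $\be$, $R\ge1$ and $t\in\R$. On the half-space $y>3R/4$ there is a decomposition
\[
 v(t)=v_R^\an+v_R^\rem+v_R^\lin,\qquad v_R^\lin=P^-_{R^{-\theta}}e^{it\Delta}v_-,
\]
such that, for $0\le k\le n$,
\begin{align}
 \|\partial_y^kv_R^\an\|_{L^2(y>3R/4)}&\lesssim R^{-k\theta},\label{eq:an}\\
 R^k\|\partial_y^kv_R^\rem\|_{L^2(y>3R/4)}&\lesssim R^{-\delta}\sum_{j=0}^kR^j\sup_s\|y^\sigma\partial_y^jF(s)\|_{L^2(y>R/4)}.\label{eq:rem}
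\end{align}
The second bound holds whenever its right side is finite. If $\theta=1$, then also
\begin{equation}\label{eq:anlog}
 \omega_R^k\|\partial_y^kv_R^\an\|_{L^2(S_R)}\lesssim\|v_R^\an\|_{L^2(\tilde S_R)}+\frac1{\log(16+R)}.
\end{equation}
\end{prop}

\begin{proof}
Rescale by setting
\[
 U(x,s)=R^{d/2}v(Rx,t+R^2s),\qquad G(x,s)=R^{2+d/2}F(Rx,t+R^2s).
\]
Then $U$ is weakly bound with source $G$. Its incoming profile $U_-$ is the rescaling of $e^{it\Delta}v_-$. Recall that $L=R^{1-\theta}$.

Let $\chi(y)=m(4y)$, which vanishes for $y\le1/4$ and equals $1$ for $y\ge1/2$. The function $Z=\chi U$ solves
\[
 i\partial_sZ+\Delta Z=\chi G+G_0,\qquad G_0=2\partial_y(\chi'U)-\chi''U.
\]
By \eqref{eq:direction}, $(1-\chi)e^{is\Delta}P_L^\pm\phi\to0$ as $s\to\pm\infty$, for every $\phi\in L^2$. By duality,
\[
 \wlim_{s\to+\infty}P_L^+e^{-is\Delta}Z(s)=0,\qquad\wlim_{s\to-\infty}P_L^-e^{-is\Delta}Z(s)=P_L^-U_-.
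\]
Apply Duhamel's formula to $P_L^+Z$ over the future and to $P_L^-Z$ over the past. On $y>3/4$, where $U=Z$, we obtain
\[
 U(0)=\underbrace{P_L^\low Z(0)+\cD_L[G_0]}_{U^\an}+\underbrace{\cD_L[\chi G]}_{U^\rem}+P_L^-U_-.
\]
The convergence of $\cD_L[G_0]$ on this half-space is shown below. Undoing the scaling defines the three terms in the statement.

\emph{The remainder.} Lemma~\ref{lem:inout}, applied to $\partial_y^k(\chi G)$, gives
\[
 \|\partial_y^kU^\rem\|_{L^2(y>0)}\lesssim L^{-1}R^{2-\sigma}\sum_{j=0}^kR^j\sup_s\|y^\sigma\partial_y^jF(s)\|_{L^2(y>R/4)}.
\]
Since $L^{-1}R^{2-\sigma}=R^{-\delta}$, this is \eqref{eq:rem}.

\emph{The analytic part.} The kernel of $P_L^+e^{-is\partial_y^2}$ is $E_L(s,z)=LE(L^2s,Lz)$. Up to the factor $i$, the forward half of $\cD_L[G_0]$ is the $\cH$-valued integral
\begin{equation}\label{eq:near}
 \int_0^\infty\!\!\int_{1/4}^{1/2}\bigl(2\partial_zE_L(s,y-y')\chi'(y')-E_L(s,y-y')\chi''(y')\bigr)e^{-is\Delta'}U(y',s)\,dy'\,ds.
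\end{equation}
The backward half has the same form, with kernel $\overline{E_L(|s|,\bar z)}$, and obeys the same estimates. For $y\geq3/4$ we have $y-y'\ge y/3\ge1/4$. Lemma~\ref{lem:kernel} and Cauchy's estimates give
\[
 |\partial_z^jE_L(s,y-y')|\lesssim_jL^{1+j}(L^2s+Ly)^{-2}.
\]
Also $\int_{1/4}^{1/2}\|U(y',s)\|_\cH\,dy'\lesssim1$. So \eqref{eq:near} converges absolutely, and its $k$th derivative in $y$ is $O(L^{k-1}/y)$ in $\cH$. Since $\|\partial_y^kP_L^\low Z(0)\|\lesssim L^k$, we conclude that $\|\partial_y^kU^\an\|_{L^2(y>3/4)}\lesssim L^k$. This is \eqref{eq:an}.

Finally let $\theta=1$, so that $L=1$. Consider
\[
 f(\zeta)=U^\an(\cdot+\zeta\be)\big|_{S_1}\in L^2(S_1).
\]
It extends to a holomorphic function on $|\zeta|<1/32$, with an absolute bound. For $P_1^\low Z(0)$, this holds because its frequencies in $y$ lie in $[-2,2]$. For \eqref{eq:near}, it follows from Lemma~\ref{lem:kernel}, since the disc of radius $1/32$ about $y+\zeta-y'$ lies in $\Sigma$. For real $\zeta$ we have $\|f(\zeta)\|\le\|U^\an\|_{L^2(\tilde S_1)}$. Lemma~\ref{lem:two} with $N=\ell(R)$ gives \eqref{eq:anlog}.
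\end{proof}

Call a family of functions $b_R$ on the slabs $S_R$ \emph{controlled} if, for $0\le k\le n$,
\begin{equation}\label{eq:controlled}
 \sup_RR^{k\theta}\|\partial_y^kb_R\|_{L^2(S_R)}+\Bigl(\sum_R\omega_R^{2k}\|\partial_y^kb_R\|_{L^2(S_R)}^2\Bigr)^{1/2}\lesssim1.
\end{equation}

\begin{cor}\label{cor:key}
Let $v$ be $\uwb$ or a limit profile. The family $v_R^\an(t)$ is controlled, uniformly in $t$, and
\begin{equation}\label{eq:error}
 \limsup_{t\to\infty}\sum_{R>R_0}\|v(t)-v_R^\an(t)\|_{L^2(S_R)}^2\lesssim R_0^{-2\delta}\qquad(R_0\ge1).
\end{equation}
\end{cor}

\begin{proof}
By \eqref{eq:rem} with $k=0$, we have $\|v_R^\rem\|_{L^2(\tilde S_R)}\lesssim R^{-\delta}$. We claim that
\begin{equation}\label{eq:lin}
 \sum_R\|v_R^\lin(t)\|_{L^2(\tilde S_R)}^2\lesssim\|v_-\|^2,
\end{equation}
and that this sum tends to zero as $t\to\infty$.

Put $g=\one_{D_y<0}e^{it\Delta}v_-$, so that $v_R^\lin=(1-P^\low_{R^{-\theta}})g$. Then $\|v_R^\lin(y)\|_\cH$ is bounded by a constant times the Hardy--Littlewood maximal function of $\|g(\cdot)\|_\cH$, uniformly in $R$. The slabs have bounded overlap, so \eqref{eq:lin} follows.

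By \eqref{eq:lin} and density, it suffices to prove convergence to zero when $\hat v_-$ vanishes near $\xi\cdot\be=0$. In that case $v_R^\lin=g$ for all but finitely many $R$. We apply \eqref{eq:direction} to $g$ and to each of the exceptional terms. This proves the claim, and with it \eqref{eq:error}.

These bounds also give $\sum_R\|v_R^\an\|_{L^2(\tilde S_R)}^2\lesssim1$. Now \eqref{eq:controlled} follows from \eqref{eq:an} and, when $\theta=1$, from \eqref{eq:anlog} and the convergence of $\sum_R(\log(16+R))^{-2}$.
\end{proof}

\subsection{Bounds for limit profiles}

\begin{lemma}\label{lem:W}
If $W$ is a limit profile, the restrictions of $W(0)$ to the slabs $S_R$ form a controlled family.
\end{lemma}

\begin{proof}
For real $R\ge1/4$, let
\[
 \beta(R)=\sum_{k=0}^nR^{k\theta}\sup_t\|\partial_y^kW(t)\|_{L^2(y>R)}.
\]
Lemma~\ref{lem:reg} gives $\beta(R)\lesssim R^{n\theta}$. For $R\ge1$ and $F=V_\infty W$, the Leibniz rule and \eqref{eq:V} show that
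\[
 R^j\|y^\sigma\partial_y^jF\|_{L^2(y>R/4)}\lesssim\sum_{l=0}^jR^l\|\partial_y^lW\|_{L^2(y>R/4)}\lesssim R^{j(1-\theta)}\beta(R/4).
\]
Hence \eqref{eq:rem} yields, at every time,
\begin{equation}\label{eq:Wrem}
 R^{k\theta}\|\partial_y^kW_R^\rem\|_{L^2(y>3R/4)}\lesssim R^{-\delta}\beta(R/4).
\end{equation}
Since $W_R^\lin=0$, it follows from \eqref{eq:an} that $\beta(R)\le C+CR^{-\delta}\beta(R/4)$. The coefficient $CR^{-\delta}$ is at most $1/2$ beyond a fixed radius, so iteration gives $\beta\lesssim1$. By \eqref{eq:Wrem} and $\omega_R\le R^\theta$, the family $W_R^\rem$ is controlled. The family $W_R^\an$ is controlled by Corollary~\ref{cor:key}.
\end{proof}

\subsection{Combining the directions}

Let $\omega_\theta=\omega$ if $\theta=1$ and $\omega_\theta=1$ otherwise. Define
\[
 \|f\|_X=\sum_{k=0}^n\Bigl(\|\omega_\theta^k\nabla^kf\|+\sup_{R\ge1}R^{k\theta}\|\nabla^kf\|_{L^2(|x|>R)}\Bigr).
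\]
This norm controls the $H^n$ norm and the quantities in \eqref{eq:tail} and \eqref{eq:loglog}.

Put $\varphi(x)=1-m(|x|/4)$ and $\eta(x)=\varphi(x)-\varphi(2x)$. Then $\eta$ is supported in $2\le|x|\le8$, and
\[
 \varphi(x/R_0)+\sum_{R>R_0}\eta(x/R)=1,\qquad R_0=1,2,4,\dots.
\]
Let $\tilde\eta$ be smooth, supported in $1\le|x|\le16$, and equal to $1$ on the support of $\eta$.

Split $\eta$ into finitely many smooth pieces $\eta_\mu$ supported in narrow cones. For each $\mu$, choose a basis of unit vectors $\be_{\mu,1},\dots,\be_{\mu,d}$ with $x\cdot\be_{\mu,i}>|x|/2$ on the support of $\eta_\mu$. Thus $\eta_\mu(\cdot/R)$ is supported in the slab $S_R$ belonging to each $\be_{\mu,i}$. Partition frequency space into measurable sets $\Gamma_{\mu,1},\dots,\Gamma_{\mu,d}$ such that $|\xi|\lesssim|\xi\cdot\be_{\mu,i}|$ on $\Gamma_{\mu,i}$.

Given a function $b_{R,\be}$ on the slab $S_R$ for each of these finitely many directions, set
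\[
 \cG_R[b]=\tilde\eta(x/R)\sum_{\mu,i}\one_{\Gamma_{\mu,i}}(D)\bigl(\eta_\mu(\cdot/R)\,b_{R,\be_{\mu,i}}\bigr).
\]
This is linear in $b$. If all the $b_{R,\be}$ are restrictions of one function $f$, then $\cG_R[b]=\eta(x/R)f$.

\begin{lemma}\label{lem:glue}
For $0\le k\le n$,
\begin{equation}\label{eq:glue}
 \|\nabla^k\cG_R[b]\|\lesssim\sum_\be\sum_{j=0}^kR^{j-k}\|\partial_y^jb_{R,\be}\|_{L^2(S_R)}.
\end{equation}
If the family $(b_{R,\be})_R$ is controlled for each $\be$, then $\|\sum_R\cG_R[b]\|_X\lesssim1$.
\end{lemma}

\begin{proof}
Plancherel's theorem gives $\|\nabla^j\one_{\Gamma_{\mu,i}}(D)g\|\lesssim\|(\be_{\mu,i}\cdot\nabla)^jg\|$. With the Leibniz rule, this proves \eqref{eq:glue}.

For controlled families, we use $R^{j-k}R^{-j\theta}\le R^{-k\theta}$ and $\omega_R^kR^{j-k}\le\omega_R^j$ to get
\[
 \|\nabla^k\cG_R[b]\|\lesssim R^{-k\theta},\qquad\sum_R\omega_R^{2k}\|\nabla^k\cG_R[b]\|^2\lesssim1.
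\]
The function $\cG_R[b]$ is supported in $R\le|x|\le16R$, where $\omega_\theta$ is comparable to $\omega_R$. Bounded overlap gives the weighted $L^2$ bounds. Summing a geometric series gives the tail bounds for $k\ge1$.
\end{proof}

\subsection{Construction of $\uloc$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any sequence $t_j\to\infty$, and pass to a subsequence with a limit profile $W$. Write $a(t)$ for the collection of analytic parts of $\uwb(t)$, over all scales and all the chosen directions. For dyadic $R_0$, define
\[
 f_{j,R_0}=\varphi(x/R_0)W(0)+\sum_{R>R_0}\cG_R[a(t_j)].
\]
This equals $\varphi W(0)+\sum_R\cG_R[b]$, where $b_{R,\be}$ is $W(0)$ for $R\le R_0$ and is taken from $a(t_j)$ for $R>R_0$. By Corollary~\ref{cor:key} and Lemmas~\ref{lem:reg}, \ref{lem:W} and~\ref{lem:glue},
\[
 \|f_{j,R_0}\|_X\le B,\qquad\|W(0)\|_X\le B.
\]
The constant $B$ is independent of $j$, of $R_0$, and of the sequence. Let $\mathcal B=\{f:\|f\|_X\le B\}$. This set is convex, and it is closed in both $L^2$ and $H^1$ by lower semicontinuity.

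We have
\[
 \uwb(t_j)-f_{j,R_0}=\varphi(x/R_0)\bigl(\uwb(t_j)-W(0)\bigr)+\sum_{R>R_0}\cG_R[\uwb(t_j)-a(t_j)].
\]
The first term tends to zero in $L^2$. Estimating the second by \eqref{eq:glue} with $k=0$ and \eqref{eq:error}, we find
\begin{equation}\label{eq:approx}
 \limsup_{j\to\infty}\|\uwb(t_j)-f_{j,R_0}\|\lesssim R_0^{-\delta}.
\end{equation}
Since $R_0$ and the original sequence were arbitrary, the $L^2$ distance from $\uwb(t)$ to $\mathcal B$ tends to zero. Let $\uloc(t)$ be the point of $\mathcal B$ nearest to $\uwb(t)$. Projection onto a closed convex subset of a Hilbert space is continuous, so $\uloc$ is continuous in time. This proves \eqref{eq:decomp}--\eqref{eq:loglog}.

Now suppose that $u$ is bounded in $H^1$. The difference $f_{j,R_0}-W(0)$ is supported in $|x|>R_0$ and has $X$ norm at most $2B$. Its gradient is therefore $O(R_0^{-\theta})$ in $L^2$. Split at a large frequency $\lambda$. Using \eqref{eq:approx} below that frequency and Lemma~\ref{lem:high} for $\nabla\uwb$ above it, we obtain
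\[
 \limsup_{j\to\infty}\|\nabla(\uwb(t_j)-f_{j,R_0})\|\lesssim_u\lambda R_0^{-\delta}+\lambda^{-1}+\|\one_{|D|>\lambda}\nabla W(0)\|+R_0^{-\theta}.
\]
Let $R_0\to\infty$ and then $\lambda\to\infty$. It follows that the $H^1$ distance from $\uwb(t)$ to $\mathcal B$ tends to zero. In this case we define $\uloc(t)$ by projection in $H^1$.
\end{proof}

\section{Sharpness of the weight}

Throughout this section $d\in\{1,2,3\}$, $r=|x|$, and $\Omega=\{r>1/2\}$. Radial means even when $d=1$.

\subsection{Exterior solutions}

Let $\nu=d/2-1$, and let $K_\nu$ be the modified Bessel function. The function $Q(x)=r^{-\nu}K_\nu(r)$ is positive, solves $\Delta Q=Q$ for $x\ne0$, and decays exponentially together with its derivatives. Put
\[
 \Phi(q)=e^qK_\nu(e^q),\qquad Q_p(x)=e^{-dp/2}Q(e^{-p}x)=r^{-d/2}\Phi(\log r-p).
\]
Because $|\nu|\le1/2$, the standard asymptotics of $K_\nu$ give $|\Phi^{(k)}(q)|\lesssim_ke^{-|q|/2}$. This is where $d\le3$ is used. The Mellin transform of $K_\nu$ \cite[(10.43.19)]{DLMF} gives
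\[
 \gamma(s):=\int\Phi(q)e^{-isq}\,dq=2^{-1-is}\,\Gamma\Bigl(\frac{1-is-\nu}2\Bigr)\Gamma\Bigl(\frac{1-is+\nu}2\Bigr).
\]
By Stirling's formula, $|\gamma(s)|$ is comparable to $e^{-\pi s/2}$ for $s\ge1$.

Fix a nonzero $h\in C_c^\infty((1,2))$. For large integers $s$, set
\[
 N=\frac{s^2}{|\gamma(s)|^2},\qquad g_s(p)=e^{isp}h(p/N),\qquad A_s=\{e^N<r<e^{2N}\}.
\]
Then $\log N$ is comparable to $s$, so $\omega$ is comparable to $r/s$ on $A_s$. Define
\[
 v_s(x,t)=\frac1s\int g_s(p)\exp(ite^{-2p})\,Q_p(x)\,dp.
\]
Since $\Delta Q_p=e^{-2p}Q_p$, this solves the free equation for $x\ne0$.

\begin{lemma}\label{lem:block}
For all integers $a,b,k\ge0$:
\begin{enumerate}
\item[(i)] $\|\partial_t^av_s(t)\|_{H^b(\Omega)}$ is bounded uniformly in $s$ and $t$, and tends to zero as $|t|\to\infty$ for each fixed $s$;
\item[(ii)] $\liminf_{s\to\infty}\|\omega^k\partial_r^kv_s(0)\|_{L^2(A_s)}>0$.
\end{enumerate}
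\end{lemma}

\begin{proof}
The map $f\mapsto r^{-d/2}f(\log r)$ is a constant multiple of an isometry from $L^2(\R)$ to $L^2(\R^d)$. Under it, $sv_s(t)$ corresponds to $\Phi*(g_se^{i\vartheta})$, where $\vartheta(p)=te^{-2p}$.

We begin with a convolution estimate. Let $|\Psi(q)|\lesssim e^{-|q|/2}$, let $p_0\in[-\infty,\infty)$, and put $G=\one_{p>p_0}g_s$. Then
\begin{equation}\label{eq:conv}
 \Bigl\|\Psi*G-\Bigl(\int\Psi(q)e^{-isq}\,dq\Bigr)G\Bigr\|_{L^2(\R)}\lesssim_\Psi1,
\end{equation}
uniformly in $s$ and $p_0$. Indeed, $H=\one_{p>p_0}h(p/N)$ has supremum and total variation $O(1)$, so $\|H(\cdot-q)-H\|\lesssim|q|^{1/2}$. By Minkowski's inequality, the left side of \eqref{eq:conv} is at most $\int|\Psi(q)|\,\|H(\cdot-q)-H\|\,dq$. Note also that $|\gamma(s)|\,\|g_s\|=s\|h\|$, by the choice of $N$.

\emph{Proof of \textup{(ii)}.} The function $s\,r^k\partial_r^kv_s(0)$ corresponds to $\Psi_k*g_s$, where
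\[
 \Psi_k=\prod_{l=0}^{k-1}(\partial_q-d/2-l)\,\Phi,\qquad\Bigl|\int\Psi_k(q)e^{-isq}\,dq\Bigr|\ge s^k|\gamma(s)|.
\]
By \eqref{eq:conv}, $\|\Psi_k*g_s\|_{L^2(N,2N)}\ge s^{k+1}\|h\|-C_k$. Since $\omega$ is comparable to $r/s$ on $A_s$, this proves (ii).

\emph{Proof of \textup{(i)}.} We first bound the mass. For $t\ne0$ put $p_0=\frac12\log|t|$, so that $|\vartheta(p)|=e^{2(p_0-p)}$. On $p>p_0$ we have $|e^{i\vartheta}-1|\le e^{2(p_0-p)}$, which is $O(1)$ in $L^2(p>p_0)$. Young's inequality and \eqref{eq:conv} give
\[
 \|\Phi*(\one_{p>p_0}g_se^{i\vartheta})\|\le s\|h\|+C.
\]
On $p<p_0$, integrate by parts using $e^{i\vartheta}=(-2i\vartheta)^{-1}\partial_pe^{i\vartheta}$. The boundary term is $O(1)$ in $L^2$, and $|g_s'|\lesssim s$. Hence
\[
 \Bigl\|\int_{-\infty}^{p_0}g_s(p)e^{i\vartheta(p)}\Phi(\cdot-p)\,dp\Bigr\|\lesssim1+s\int_{-\infty}^{p_0}e^{2(p-p_0)}\,dp\lesssim s.
\]
Thus $\|v_s(t)\|\lesssim1$. The case $t=0$ follows by continuity.

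Next, $|\nabla^bQ_p|\lesssim_br^{-d/2-b}e^{-|\log r-p|/2}$. For $b\ge1$ and $p\ge0$, this gives $\|\nabla^bQ_p\|_{L^2(\Omega)}\lesssim_be^{-p/2}$. Each time derivative contributes a factor $e^{-2p}$. So, when $a+b\ge1$,
\[
 \|\partial_t^a\nabla^bv_s(t)\|_{L^2(\Omega)}\lesssim_{a,b}\int_N^{2N}e^{-p/2}\,dp\lesssim1.
\]
Finally, the substitution $\tau=e^{-2p}$ exhibits $\partial_t^av_s$ as the Fourier transform of a continuous, compactly supported, $H^b(\Omega)$-valued function of $\tau$. Decay in $t$ follows from the Riemann--Lebesgue lemma.
\end{proof}

\subsection{Construction of the potential}

The following lemma uses Madelung's representation \cite{Mad} of a solution by its density and phase.

\begin{lemma}\label{lem:realize}
Let $v$ be a radial solution of the free equation on $\Omega\times\R$, with $\partial_t^av\in L^\infty_tH^b(\Omega)$ for all $a,b$. For small $\epsilon>0$ there are a potential $V$ as in Theorem~\ref{thm:sharp} and a radial solution $u$ of \eqref{eq:main}, bounded in every $H^b(\R^d)$, such that
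\[
 u=z:=e^{it}Q+\epsilon v\qquad\text{for }r\ge1.
\]
\end{lemma}

\begin{proof}
The function $z$ solves the free equation on $\Omega\times\R$. By Sobolev embedding, for small $\epsilon$ we have $|\epsilon v|\le Q/2$ on $1/2<r\le2$. On this shell, write
\[
 z=|z|e^{i\Theta_0},\qquad\Theta_0=t+\arg(1+\epsilon e^{-it}v/Q).
\]
Choose a smooth radial cut-off $0\le\chi_1\le1$, equal to $0$ for $r\le3/4$ and to $1$ for $r\ge1$. Choose a smooth radial $\chi_2$, supported in $1/4<r<1/2$, with integral $1$. Define
\[
 M(t)=\int\chi_1(|z|^2-Q^2)\,dx,\qquad\rho=\chi_1|z|^2+(1-\chi_1)-M(t)\chi_2.
\]
Then $M=O(\epsilon)$, and all derivatives of $M$ are bounded. For small $\epsilon$, the density $\rho$ is bounded below by a positive constant on $r\le2$. It equals $1$ for $r\le1/4$ and $|z|^2$ for $r\ge1$. Its integral over $\R^d$ does not depend on $t$.

On $r\le2$, define a real radial phase $\Theta$ by $\Theta(1,t)=\Theta_0(1,t)$ and
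\begin{equation}\label{eq:phase}
 2r^{d-1}\rho\,\partial_r\Theta=-\int_0^r\partial_t\rho(r',t)\,r'^{\,d-1}dr'=\int_r^\infty\partial_t\rho(r',t)\,r'^{\,d-1}dr'.
\end{equation}
The two integrals agree because $\int\rho\,dx$ is constant. The first shows that $\partial_r\Theta=0$ for $r\le1/4$. Hence $\Theta$ is smooth, and all its derivatives of positive order are bounded.

For $1\le r\le2$, the conservation law $\partial_t|z|^2+2\nabla\cdot\im(\bar z\nabla z)=0$ shows that the second integral equals $2r^{d-1}|z|^2\partial_r\Theta_0$. Thus $\Theta=\Theta_0$ on this shell. We may therefore define a smooth function $u$ by $u=\sqrt\rho\,e^{i\Theta}$ for $r\le2$ and $u=z$ for $r\ge1$. It is bounded in every $H^b$.

On $r\le2$,
\[
 \frac{i\partial_tu+\Delta u}{u}=-\partial_t\Theta-|\nabla\Theta|^2+\frac{\Delta\sqrt\rho}{\sqrt\rho}+\frac{i}{2\rho}\bigl(\partial_t\rho+2\nabla\cdot(\rho\nabla\Theta)\bigr).
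\]
The last term vanishes by \eqref{eq:phase}. The quotient is therefore real, and it is bounded together with all its derivatives. It vanishes for $r\ge1$, where $u=z$. Let $V$ be its extension by zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Let $(s_j)$ be a sequence in which every sufficiently large integer occurs infinitely often. By Lemma~\ref{lem:block}(i), there are $\tau_j\ge1$ such that
\[
 \sum_{a=0}^j\|\partial_t^av_{s_j}(t)\|_{H^j(\Omega)}\le2^{-j}\qquad\text{for }|t|\ge\tau_j.
\]
Choose increasing times $T_j\in2\pi\mathbb N$ so that the intervals $[T_j-\tau_j,T_j+\tau_j]$ are disjoint, and set
\[
 v(t)=\sum_{j\geq1}v_{s_j}(t-T_j).
\]
Each time lies in at most one of these intervals. Together with the uniform bounds of Lemma~\ref{lem:block}(i), this shows that $v$ satisfies the hypotheses of Lemma~\ref{lem:realize}. Let $\epsilon$, $V$ and $u$ be given by that lemma.

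For $l\ne j$ we have $\|v_{s_l}(T_j-T_l)\|_{L^2(\Omega)}\le2^{-l}$, and for fixed $l$ this norm tends to zero as $j\to\infty$. By dominated convergence, $v(T_j)-v_{s_j}(0)\to0$ in $L^2(\Omega)$. Fix $s$ and let $j\to\infty$ through the indices with $s_j=s$. Then
\[
 u(T_j)\to Q+\epsilon v_s(0)\qquad\text{in }L^2(r>1).
\]

Consider any decomposition as in the theorem. The free wave tends weakly to zero, and $\nabla^k\urem\to0$ in distributions. Along the same indices, therefore,
\[
 \partial_r^k\uloc(T_j)\to\partial_r^k\bigl(Q+\epsilon v_s(0)\bigr)\qquad\text{in distributions on }r>1.
\]
If $s$ is so large that $A_s\subset\{r>R\}$, lower semicontinuity of the norm gives
\[
 \limsup_{t\to\infty}\|\omega^k\partial_r^k\uloc(t)\|_{L^2(r>R)}\ge\epsilon\|\omega^k\partial_r^kv_s(0)\|_{L^2(A_s)}-\|\omega^k\partial_r^kQ\|_{L^2(A_s)}.
\]
Let $s\to\infty$. The last term tends to zero, and Lemma~\ref{lem:block}(ii) yields \eqref{eq:lower}.

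Finally, suppose that $k\ge1$ and $\tilde\omega/\omega\to\infty$. For every $R\geq1$,
\[
 \limsup_{t\to\infty}\|\tilde\omega^k\nabla^k\uloc(t)\|\gtrsim_k c_k\inf_{|x|>R}(\tilde\omega/\omega)^k.
\]
The right side is unbounded in $R$, so $\tilde\omega^k\nabla^k\uloc\notin L^\infty_tL^2_x$.\qed

\begin{thebibliography}{99}

\bibitem{Enss} V.~Enss, \emph{Asymptotic completeness for quantum mechanical potential scattering. I. Short range potentials}, Comm. Math. Phys. \textbf{61} (1978), 285--291.

\bibitem{HJW} A.~Hassell, Q.~Jia and X.~Wu, \emph{Scattering in spacetime cones for the nonlinear Schr\"odinger equation}, arXiv:2610.29265.

\bibitem{LS} B.~Liu and A.~Soffer, \emph{The large time asymptotics of nonlinear multichannel Schr\"odinger equations}, arXiv:2501.07732.

\bibitem{Mad} E.~Madelung, \emph{Quantentheorie in hydrodynamischer Form}, Z. Phys. \textbf{40} (1927), 322--326.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

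\bibitem{So26} A.~Soffer, \emph{Propagation of regularity for Schr\"odinger equations with time dependent potentials}, arXiv:2605.27321.

\bibitem{SS} A.~Soffer and G.~Stewart, \emph{Weakly localized states of one dimensional Schr\"odinger equations have localized energy}, arXiv:2510.16283.

\bibitem{SW22} A.~Soffer and X.~Wu, \emph{On the large time asymptotics of Schr\"odinger type equations with general data}, preprint (2022).

\bibitem{SWss} A.~Soffer and X.~Wu, \emph{On the existence of self-similar solutions for some nonlinear Schr\"odinger equations}, preprint (2022).

\bibitem{SW23} A.~Soffer and X.~Wu, \emph{Soliton resolution for nonlinear Schr\"odinger type equations in the radial case}, arXiv:2304.04245.

\bibitem{Tao04} T.~Tao, \emph{On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation}, Dyn. Partial Differ. Equ. \textbf{1} (2004), 1--48.

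\bibitem{Tao07} T.~Tao, \emph{A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations}, Dyn. Partial Differ. Equ. \textbf{4} (2007), 1--53.

\bibitem{Ya78} D.~R.~Yafaev, \emph{On the violation of unitarity in time-dependent potential scattering}, Dokl. Akad. Nauk SSSR \textbf{243} (1978), 1150--1153.

\bibitem{Ya81} D.~R.~Yafaev, \emph{On the asymptotic behavior of solutions of the time-dependent Schr\"odinger equation}, Math. USSR-Sb. \textbf{39} (1981), 169--188.

\bibitem{Ya84} D.~R.~Yafaev, \emph{Scattering theory for time-dependent zero-range potentials}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{40} (1984), 343--359.

\end{thebibliography}

\end{document}
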